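\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}{Question}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\om}{\omega}
\newcommand{\CZF}{{\sf CZF}}
\newcommand{\IZF}{{\sf IZF}}
\newcommand{\ZF}{{\sf ZF}}
\newcommand{\IPC}{{\sf IPC}}
\newcommand{\HA}{{\sf HA}}
\newcommand{\Sep}{{\sf Sep}}
\newcommand{\Pow}{{\sf Pow}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\val}{{\tt val}}
\newcommand{\rep}{{\tt rep}}
\newcommand{\inn}{{\tt in}}
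\newcommand{\rr}{{\tt r}}
\newcommand{\Nat}{{\rm Nat}}
\newcommand{\Zero}{{\rm Zero}}
\newcommand{\Succ}{{\rm Succ}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title[Oracles that never answer]{Oracles that never answer:\\The admissible rules of constructive set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the admissible propositional rules of the set theories $\CZF$ and $\IZF$: they are exactly those of intuitionistic propositional logic.
The proof treats a hypothesis as an oracle that accepts queries but never answers, and interprets set theory relative to the Lawvere-Tierney topology of this oracle.
In $\CZF$ the legal queries need not form a set.
We overcome this by letting the oracle vary over a class, and showing that Subset Collection keeps the truth values of bounded formulas set-generated.
We also prove that $\CZF$ is closed under the independence of premise rule for numbers and for number-theoretic functions.
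\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kihara \cite{Kih22} has developed the view that an oracle is an operation on truth values, so that computing with an oracle and reasoning under a hypothesis become two descriptions of one thing.
In this article we use that view to solve a problem about provability in set theory.

\subsection{Rules, hypotheses and oracles}

\subsubsection*{The problem}
A propositional rule $\alpha/\beta$ is {\em admissible} in a theory $T$ if $T\vdash\sigma\alpha$ implies $T\vdash\sigma\beta$ for every substitution $\sigma$ of sentences for propositional variables.
In intuitionistic theories a rule can be admissible although the corresponding implication is unprovable.
The classic example is Harrop's rule \cite{Har60},
\[
\neg p\to q\lor r\quad/\quad(\neg p\to q)\lor(\neg p\to r).
\]
The admissible rules of intuitionistic propositional logic $\IPC$ and of Heyting arithmetic $\HA$ are known.
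We determine those of the two standard intuitionistic set theories, constructive Zermelo-Fraenkel set theory $\CZF$ and intuitionistic Zermelo-Fraenkel set theory $\IZF$.
Below, $\Sep$ is Full Separation and $\Pow$ is the Power Set axiom.

\begin{maintheorem}
Let $T$ be $\CZF$, $\CZF+\Pow$, $\CZF+\Sep$ or $\IZF$, and assume that $\ZF$ is consistent.
Then a propositional rule is admissible in $T$ if and only if it is admissible in $\IPC$.
\end{maintheorem}

\subsubsection*{The idea}
Suppose that $B\lor C$ has been proved from hypotheses $E_i\to F_i$.
The proof is then a program that calls these hypotheses as oracles.
We run it with an oracle that never replies.
Either the program selects $B$ or $C$ by itself, or it stops at a query to some $E_i\to F_i$.
If we can certify that this query is legal, then we have proved $E_i$.
The certification is done by realizability relative to the Lawvere-Tierney topology of the oracle.

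\subsubsection*{The obstacle}
The class of legal queries is defined by the formulas $E_i$, which are arbitrary.
Without Full Separation, this class need not be a set.
The realizers of a bounded formula then need not form a set either, and the usual verification of Bounded Separation breaks down.
Our solution is to use a whole class of oracles as a Kripke frame.
Quantifying over a class might be expected to make matters worse.
It turns out that each bounded formula has a truth value generated by a {\em set} of oracles, and this is all that the axioms need.

\subsection{Background}

\subsubsection{Logic and arithmetic}
Rybakov proved that admissibility in $\IPC$ is decidable (see \cite{Ryb97}), and Je\v{r}\'abek \cite{Jer07} proved that it is coNEXP-complete.
De Jongh and Visser isolated a sequence of rules, now called {\em Visser's rules}, which Rozi\`ere \cite{Roz92} and Iemhoff \cite{Iem01} showed to generate all admissible rules of $\IPC$.
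Visser \cite{Vis99} proved that $\HA$ has the same admissible propositional rules as $\IPC$.

\subsubsection{Set theory}
Passmann \cite{Pas20} showed that the propositional logic of $\IZF$, and hence of $\CZF$, is $\IPC$.
This implies that these theories have no admissible rules beyond those of $\IPC$; the issue is whether they have all of them.
Carl, Galeotti and Passmann \cite{CGP23} gave a positive answer for intuitionistic Kripke-Platek set theory.
Iemhoff and Passmann \cite{IP23} did so for several theories formulated with Replacement, by placing a new root below a family of Kripke models.
That method does not cover $\CZF$ and $\IZF$, which have Collection.
The difficulty is that witnesses chosen at the new root form an external family, which need not be contained in any set of the old models.
Collection is known to affect such matters: neither $\IZF$ nor $\CZF$ has the set existence property \cite{FS85,Swa14}.
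To our knowledge, the admissible rules of these two theories have remained undetermined.

\subsubsection{Independence of premise}
Frittaion, Nemoto and Rathjen \cite[Problem 1.4]{FNR23} asked whether $\CZF$ is closed under the rule
\begin{equation}\label{eq:ipr}
\neg\psi\to\exists y\in\tau\;\varphi(y)\quad/\quad\exists y\in\tau\;(\neg\psi\to\varphi(y))
\end{equation}
for finite types $\tau$.
Already the case $\tau=\om$ implies Harrop's rule.
We give a positive answer for $\tau=\om$ and $\tau=\om^\om$; we do not settle the higher types.
Independence of premise for $\IZF$ is the subject of a recent preprint by Uftring \cite{Uft26}, and we claim no priority for \eqref{eq:ipr} in the presence of Full Separation.

\subsubsection{Sources of the method}
The link between oracles and topologies begins with Hyland \cite{Hyl82} and Lee and van Oosten \cite{LvO13}.
We use it in the form given by Kihara \cite{Kih22}, which allows an oracle to have legal queries without answers.
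The topology that results is the one behind the Friedman-Dragalin translation \cite{Fri78,Dra80}, and its reading as an exception mechanism is familiar in type theory \cite{PT18}.
Our names and realizability clauses adapt those of McCarty \cite{McC86} and Rathjen's realizability with truth \cite{Rat05}.
The importance of set-generated truth values in $\CZF$ is known from Gambino's Heyting-valued interpretations \cite{Gam06}.
With Full Separation, our proof is a combination of these ingredients.
The new ingredient is the class of oracles of Section \ref{sec:large}, which removes the need for Full Separation.

\subsection{Overview}
In Section \ref{sec:oracle} we introduce silent oracles and prove the closure properties of set-generated classes of them.
In Section \ref{sec:real} we define realizability relative to such oracles, and in Section \ref{sec:sets} we show that it validates set theory.
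In Section \ref{sec:rules} we obtain the following:
\begin{itemize}
\item a strong form of Visser's rules, with quantifiers and set parameters (Theorem \ref{thm:visser});
\item the Main Theorem (Theorem \ref{thm:main});
\item the rule \eqref{eq:ipr} for $\om$ and $\om^\om$ (Corollary \ref{cor:ipr}).
\end{itemize}

\subsection{Preliminaries}\label{sec:prelim}
We use intuitionistic logic with equality, with $\neg\varphi$ defined as $\varphi\to\bot$.
Bounded quantifiers are primitive, and are governed by the logical axioms
\begin{equation}\label{eq:bq}
\forall x\in a\,\varphi\leftrightarrow\forall x(x\in a\to\varphi),\qquad
\exists x\in a\,\varphi\leftrightarrow\exists x(x\in a\land\varphi).
\end{equation}
A formula is {\em bounded} if all its quantifiers are.
We use the abbreviations
\begin{align*}
\Zero(x)&:\equiv\forall u\in x\,\bot,\\
\Succ(y,x)&:\equiv y\in x\land\forall u\in y\,(u\in x)\land\forall u\in x\,(u\in y\lor u=y),\\
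\Nat(v)&:\equiv\forall x\in v\,(\Zero(x)\lor\exists y\in v\,\Succ(y,x))\\
&\qquad\land\exists x\in v\,\Zero(x)\land\forall y\in v\,\exists x\in v\,\Succ(y,x),\\
{\rm Im}_\varphi(a,b)&:\equiv\forall x\in a\,\exists y\in b\,\varphi\land\forall y\in b\,\exists x\in a\,\varphi.
\end{align*}
The axioms of $\CZF$ are Extensionality and the following (see \cite{AR10}):
\begin{itemize}
\item Pairing: $\exists z\,(x\in z\land y\in z)$.
\item Union: $\exists u\,\forall y\in x\,\forall z\in y\,(z\in u)$.
\item Infinity: $\exists v\,\Nat(v)$. The unique such $v$ is $\om$.
\item Set Induction: $\forall x(\forall y\in x\,\varphi(y)\to\varphi(x))\to\forall x\,\varphi(x)$.
\item Bounded Separation: for bounded $\varphi$,
\[\exists b\,[\forall x\in b\,(x\in a\land\varphi)\land\forall x\in a\,(\varphi\to x\in b)].\]
\item Strong Collection: $\forall x\in a\,\exists y\,\varphi\to\exists b\,{\rm Im}_\varphi(a,b)$.
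\item Subset Collection:
\[\exists c\,\forall u\,[\forall x\in a\,\exists y\in b\,\varphi(x,y,u)\to\exists b'\in c\,{\rm Im}_\varphi(a,b')].\]
\end{itemize}
The scheme $\Sep$ is Separation for all formulas, $\Pow$ is $\exists p\,\forall x\,(\forall y\in x\,(y\in a)\to x\in p)$, and $\IZF=\CZF+\Sep+\Pow$.
Throughout, $T$ is one of the four theories in the Main Theorem.

A class is given by a formula, possibly with parameters.
We use one standard fact about $\CZF$ \cite{AR10}: for any class of rules, each with a set of premises, there is a least class closed under the rules, and induction over it is available for all formulas.

We write $e\cdot d$ for Kleene application, and $\pair{e,d}$ for a primitive recursive bijection $\om^2\to\om$ with projections $(e)_0$ and $(e)_1$.
A {\em program} is a closed application term.
We use $\lambda$-abstraction and the recursion theorem freely.
An assertion about the value of a term includes the assertion that the term is defined.

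\section{Silent oracles}\label{sec:oracle}

\begin{notation}
Put $\val(x)=\pair{0,x}$, $\rep(i)=\pair{1,i}$ and $\inn(d,r)=\val(\pair{d,r})$.
We call $\val(x)$ a {\em value} and $\rep(i)$ a {\em report}.
\end{notation}

\subsection{The topology of a silent oracle}
In \cite{Kih22} an oracle is a partial multifunction.
A query outside its domain is illegal, whereas a query with an empty set of answers is legal.
We need only queries of the second kind.

\begin{definition}
The {\em silent oracle} with domain $\E\subseteq\om$ is the partial multifunction $g_\E$ such that $g_\E(i)=\emptyset$ for all $i\in\E$.
\end{definition}

A computation relative to $g_\E$ can succeed in two ways.
It can return a solution, or it can make a legal query, after which the oracle has no move:
\[
\begin{array}{|cc|}\hline
{\tt Computer} & {\tt Oracle}\\[0.4em]
{\tt Halt}\colon\ x\in p & \\[0.2em]
\mbox{or}\quad{\tt Query}\colon\ i\in\E & \mbox{(no answer)}\\[0.3em]\hline
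\end{array}
\]
Thus the universal computation $U$ relative to $g_\E$ is given by $U(\val(x))=\{x\}$, and $U(\rep(i))=\emptyset$ for $i\in\E$.
Kihara \cite[Section 3.1]{Kih22} associates with any $U$ the operation $p\mapsto\{e\in{\rm dom}(U):U(e)\subseteq p\}$ on subsets of $\om$.
In our case this is
\begin{equation}\label{eq:j}
j_\E(p)=\{\val(x):x\in p\}\cup\{\rep(i):i\in\E\}.
\end{equation}

\begin{obs}
If $\E$ is a set, then $j_\E$ is a Lawvere-Tierney topology: it is computably monotone, inflationary and idempotent, by programs that do not depend on $\E$.
\end{obs}

\begin{proof}
For monotonicity, given $f$, send $\val(x)$ to $\val(f\cdot x)$.
For the second property, send $x$ to $\val(x)$.
For idempotence, send $\val(e)$ to $e$.
In the first and third cases, reports are passed on unchanged.
\end{proof}

This is the closed topology determined by $\E$.
Classically it is uninteresting, since it is equivalent either to the identity or to the degenerate topology.
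We use it inside an intuitionistic theory, where the membership $i\in\E$ is the very statement that we hope to prove.

\subsection{Oracles with a large domain}\label{sec:large}
From now on we reason in $T$, and $\E$ is an arbitrary sub{\em class} of $\om$.
We consider the silent oracles whose domains enlarge $\E$ by a set.

\begin{definition}
If $T$ does not contain $\Sep$, let $\W$ be the class of all subsets of $\om$.
If $T$ contains $\Sep$, let $\W=\{\emptyset,\om\}$.
The elements of $\W$ are called {\em worlds}.
A number $i$ is {\em legal at $s\in\W$} if $i\in s$ or $i\in\E$.
We write $s\preceq t$ if every $i\in s$ is legal at $t$.
\end{definition}

The world $s$ stands for the oracle $g_{s\cup\E}$, and $s\preceq t$ says that the identity reduces $g_{s\cup\E}$ to $g_{t\cup\E}$.
This is a preorder with least element $\emptyset$ and greatest element $\om$, in which $s\cup t$ is a least upper bound of $s$ and $t$.
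Note that worlds are sets, although the relation $\preceq$ is defined by an unbounded formula in general.

\begin{definition}
A class $U\subseteq\W$ is {\em small} if there is a set $G\subseteq\W$ such that
\[s\in U\iff\exists t\in G\;(t\preceq s)\qquad\mbox{for all }s\in\W.\]
We then say that $G$ {\em generates} $U$.
\end{definition}

A small class need not be a set, and we have no canonical choice of generators.
The next lemma is the key to the predicative case.

\begin{lemma}\label{lem:small}
Let $(U_k)_{k\in I}$ be a definable family of small classes indexed by a set $I$, let $U$ be small, and let $t\in\W$ and $i\in\om$.
The following classes are small:
\begin{enumerate}
\item $\W$, $\{s:t\preceq s\}$ and $\{s:i\mbox{ is legal at }s\}$;
\item $\bigcup_{k\in I}U_k$;
\item $\bigcap_{k\in I}U_k$;
\item $U/t:=\{s:s\cup t\in U\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All these classes are upward closed.
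If $T$ contains $\Sep$, each of them is a set and generates itself.
So assume that $\W$ consists of all subsets of $\om$.

(1) Generating sets are $\{\emptyset\}$, $\{t\}$ and $\{\{i\}\}$, respectively.

(2) By Strong Collection there is a set $P$ of pairs $(k,G)$ such that $G$ generates $U_k$, and in which every $k\in I$ occurs.
The union of the sets $G$ occurring in $P$ generates $\bigcup_kU_k$.

(3) With the same $P$, put $Q=\{(p,u):p=(k,G)\in P,\ u\in G\}$.
Let $\chi(p,q,s)$ say that $q\in Q$ and $q=(p,u)$ for some $u\preceq s$.
Then
\[s\in\textstyle\bigcap_kU_k\iff\forall p\in P\,\exists q\in Q\;\chi(p,q,s).\]
Apply Subset Collection to $P$, $Q$ and $\chi$, with $s$ as the parameter.
We get a set $C$ such that for every $s\in\bigcap_kU_k$ some $D\in C$ satisfies ${\rm Im}_\chi(P,D)$.
By Bounded Separation, form the set $C'$ of those $D\in C$ such that $D\subseteq Q$ and every $p\in P$ is the first coordinate of an element of $D$.
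For $D\in C'$ put
\[t_D=\textstyle\bigcup\{u:(p,u)\in D\}\subseteq\om.\]
We claim that $\{t_D:D\in C'\}$ generates the intersection.
If $t_D\preceq s$, then for every $(k,G)\in P$ some $u\in G$ satisfies $u\subseteq t_D\preceq s$, so $s\in U_k$.
Conversely, let $s$ be in the intersection, and take $D\in C$ with ${\rm Im}_\chi(P,D)$ for this $s$.
Then $D\in C'$, and $u\preceq s$ for all $(p,u)\in D$.
Hence $t_D\preceq s$.

(4) If $G$ generates $U$, then
\[U/t=\bigcup_{u\in G}\bigcap_{i\in u}\big(\{s:i\in t\}\cup\{s:i\mbox{ is legal at }s\}\big).\]
Here $\{s:i\in t\}$ is a union of copies of $\W$ indexed by the set $\{0:i\in t\}$.
So (1)--(3) apply.
\end{proof}

\section{Realizability relative to a silent oracle}\label{sec:real}

\subsection{Names and realizers}
The class of {\em names} is the least class containing every set of triples $(d,t,y)$, where $d\in\om$, $t\in\W$ and $y$ is a name.
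Such a triple in $x$ says that $d$ is evidence for $y\in x$ from the world $t$ onward.
We call $y$ a {\em component} of $x$, and write $x^+$ for the set of components.
By recursion define
\[x^\circ=\{y^\circ:y\in x^+\},\qquad\check{u}=\{(0,\emptyset,\check{v}):v\in u\}.\]
Then $\check{u}^\circ=u$ for every set $u$.
If $\varphi$ is a formula with names as parameters, $\varphi^\circ$ is obtained by replacing each parameter $x$ with $x^\circ$.

We shall run each program in two ways: once to see that it halts, and once to see that its output is correct.

\begin{definition}
A {\em structure} consists of a class $\E\subseteq\om$ and a {\em mode}, which is either {\em truthful} or {\em blind}.
The mode is fixed in the metatheory.
We let $[\varphi]$ be $\varphi^\circ$ in the truthful mode, and a trivially true sentence in the blind mode.
A number $e$ {\em reports $\varphi$ at $s$} if $e=\rep(i)$ for some $i$ legal at $s$, and $[\varphi]$ holds.
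\end{definition}

In the following definition, the topology \eqref{eq:j} of the oracle $g_{s\cup\E}$ is applied wherever a realizer has to supply data.
In the truthful mode, a report may stand in only for a true statement.

\begin{definition}\label{def:real}
For $e\in\om$ and $s\in\W$, the relation $e\Vdash_s\varphi$ is defined as follows.
\begin{itemize}
\item $e\Vdash_s\bot$ iff $e$ reports $\bot$ at $s$.
\item $e\Vdash_s x\in y$ iff $e$ reports $x\in y$ at $s$, or $e=\inn(d,r)$ and there is $(d,t,z)\in y$ with $t\preceq s$ and $r\Vdash_sx=z$.
\item $e\Vdash_s x=y$ iff $(e)_0\cdot d\Vdash_{s\cup t}z\in y$ for all $(d,t,z)\in x$, and $(e)_1\cdot d\Vdash_{s\cup t}z\in x$ for all $(d,t,z)\in y$.
\item $e\Vdash_s\varphi\land\psi$ iff $(e)_0\Vdash_s\varphi$ and $(e)_1\Vdash_s\psi$.
\item $e\Vdash_s\varphi_0\lor\varphi_1$ iff $e$ reports $\varphi_0\lor\varphi_1$ at $s$, or $e=\inn(k,r)$ with $k<2$ and $r\Vdash_s\varphi_k$.
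\item $e\Vdash_s\varphi\to\psi$ iff for all $t\succeq s$ and all $d$, $d\Vdash_t\varphi$ implies $e\cdot d\Vdash_t\psi$.
\item $e\Vdash_s\forall x\in a\,\varphi$ iff $e\cdot d\Vdash_{s\cup t}\varphi(x)$ for all $(d,t,x)\in a$.
\item $e\Vdash_s\exists x\in a\,\varphi$ iff $e$ reports $\exists x\in a\,\varphi$ at $s$, or $e=\inn(d,r)$ and there is $(d,t,x)\in a$ with $t\preceq s$ and $r\Vdash_s\varphi(x)$.
\item $e\Vdash_s\forall x\,\varphi$ iff $e\Vdash_s\varphi(x)$ for all names $x$.
\item $e\Vdash_s\exists x\,\varphi$ iff $e\Vdash_s\varphi(x)$ for some name $x$.
\end{itemize}
\end{definition}

The clauses for $\in$ and $=$ form one inductive definition, in which each rule has a set of premises and a possibly unbounded side condition.
It therefore defines a class in $\CZF$.
The remaining clauses are a recursion on formulas in the metatheory.

\subsection{Truth and reports}

\begin{lemma}\label{lem:truth}
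For every formula $\varphi$ there is a program $\rr_\varphi$, independent of the structure, such that $T$ proves the following for all names as parameters.
\begin{enumerate}
\item If $e\Vdash_s\varphi$ and $s\preceq t$, then $e\Vdash_t\varphi$.
\item If $e\Vdash_s\varphi$, then $[\varphi]$.
\item If $i$ is legal at $s$ and $[\varphi]$, then $\rr_\varphi\cdot i\Vdash_s\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows by induction on the inductive definition for atomic formulas, and then by induction on $\varphi$.

Put $\rr_\varphi\cdot i=\rep(i)$ if $\varphi$ is $\bot$, a membership, a disjunction or a bounded existential formula.
In the other cases put
\begin{align*}
\rr_{x=y}\cdot i&=\pair{\lambda d.\rep(i),\lambda d.\rep(i)},&
\rr_{\varphi\land\psi}\cdot i&=\pair{\rr_\varphi\cdot i,\rr_\psi\cdot i},\\
\rr_{\varphi\to\psi}\cdot i&=\lambda d.\rr_\psi\cdot i,&
\rr_{\forall x\in a\,\varphi}\cdot i&=\lambda d.\rr_\varphi\cdot i,
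\end{align*}
and $\rr_{\forall x\varphi}=\rr_{\exists x\varphi}=\rr_\varphi$.
In the blind mode (2) is trivial, and (3) is an immediate induction, with the empty name as the witness for $\exists x$.

In the truthful mode we prove (2) and (3) together by induction on $\varphi$.
For atomic formulas, (2) follows by induction on the inductive definition.
Indeed, if $e\Vdash_sx\in y$, then either $e$ reports it, or $x^\circ=z^\circ$ for a component $z$ of $y$.
If $e\Vdash_sx=y$, the premises give $x^\circ\subseteq y^\circ$ and $y^\circ\subseteq x^\circ$.
For (3), if $x^\circ=y^\circ$ and $z\in x^+$, then $z^\circ\in y^\circ$, so $\rep(i)$ reports $z\in y$; the other half is symmetric.

Consider an implication.
For (2), suppose $e\Vdash_s\varphi\to\psi$ and $\varphi^\circ$.
Since $0$ is legal at the world $\om$, we have $\rr_\varphi\cdot0\Vdash_\om\varphi$ by (3).
So $\psi$ has a realizer at $\om$, and $\psi^\circ$ holds by (2).
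For (3), suppose $\varphi^\circ\to\psi^\circ$, and let $d\Vdash_t\varphi$ with $t\succeq s$.
Then $\varphi^\circ$ holds by (2), hence so does $\psi^\circ$, and $\rr_\psi\cdot i\Vdash_t\psi$ by (3).

For bounded quantifiers, use that the elements of $a^\circ$ are exactly the $x^\circ$ with $x\in a^+$.
For unbounded quantifiers, use that every set $u$ equals $\check{u}^\circ$.
The cases $\bot$,  $\land$ and $\lor$ are immediate.
\end{proof}

\subsection{Logic}

\begin{definition}
A formula $\varphi(\vec{x})$ is {\em realized} if there is a single program ${\tt t}$ such that, for every structure, $T$ proves that ${\tt t}\Vdash_\emptyset\varphi(\vec{x})$ for all names $\vec{x}$.
\end{definition}

\begin{prop}\label{prop:logic}
The equality axioms and the axioms \eqref{eq:bq} are realized.
The realized formulas are closed under intuitionistic deduction.
\end{prop}

\begin{proof}
{\it Deduction.}
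By induction on a natural deduction of $\chi$ from $\Gamma$ we obtain a term which, at any world, turns realizers of $\Gamma$ into a realizer of $\chi$.
The terms are the usual ones for generic realizability, with Lemma \ref{lem:truth}(1) used for $\to$-introduction.
The only additional case arises in the elimination of $\lor$ or $\bot$, when the major premise evaluates to a report $\rep(i)$.
Then $i$ is legal at the current world.
By Lemma \ref{lem:truth}(2) we have $[\gamma]$ for all $\gamma\in\Gamma$, and the deduction itself then yields $[\chi]$.
So we may return $\rr_\chi\cdot i$.

{\it Equality.}
By the recursion theorem take $k$ with $k\cdot d=\inn(d,\pair{k,k})$, and put $\iota=\pair{k,k}$.
By induction on names, $\iota\Vdash_sx=x$.
Consequently,
\begin{equation}\label{eq:mem}
\inn(d,\iota)\Vdash_s z\in x\qquad\mbox{whenever $(d,t,z)\in x$ and $t\preceq s$.}
\end{equation}
If $e\Vdash_sx=y$, then $\bar{e}:=\pair{(e)_1,(e)_0}\Vdash_sy=x$.
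Next define partial recursive functions by
\begin{align*}
L(r,\rep(i))&=\rep(i),& L(r,\inn(d,r'))&\simeq\inn(d,\tau(r,r')),\\
R(\rep(i),f)&=\rep(i),& R(\inn(d,r),f)&\simeq L(r,(f)_0\cdot d),
\end{align*}
\[\tau(e,f)=\pair{\lambda d.R((e)_0\cdot d,f),\ \lambda d.R((f)_1\cdot d,\bar{e})}.\]
Consider the following assertions about a name $y$, for all other names and all worlds $s$:
\begin{itemize}
\item[(a)] if $e\Vdash_sx=y$ and $f\Vdash_sy=z$, then $\tau(e,f)\Vdash_sx=z$;
\item[(b)] if $r\Vdash_su=y$ and $m\Vdash_sy\in z$, then $L(r,m)\Vdash_su\in z$;
\item[(c)] if $m\Vdash_su\in y$ and $f\Vdash_sy=z$, then $R(m,f)\Vdash_su\in z$.
\end{itemize}
When $m$ is a report, (b) and (c) hold by Lemma \ref{lem:truth}(2).
For values, (b) for $y$ follows from (a) for $y$.
Also, (c) for $y$ follows from (b) for the components of $y$: if $m=\inn(d,r)$ via $(d,t,y')\in y$, then $(f)_0\cdot d\Vdash_{s\cup t}y'\in z$, and $s\cup t\preceq s$.
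Finally, (a) for $y$ follows from (c) for $y$.
So all three hold by induction on $y$, and the equality axioms for atomic formulas are realized.

{\it Bounded quantifiers.}
Suppose that the substitution law $x=z\land\varphi(x)\to\varphi(z)$ is realized.
We realize \eqref{eq:bq} for $\varphi$.
The directions from $\forall x(x\in a\to\varphi)$ to $\forall x\in a\,\varphi$, and from a value realizing $\exists x\in a\,\varphi$ to $\exists x(x\in a\land\varphi)$, follow from \eqref{eq:mem}.
In the opposite directions, a value realizing $x\in a$ provides a triple $(d,t,z)\in a$ and a realizer of $x=z$, and we apply substitution.
Whenever a report is met instead of a value, Lemma \ref{lem:truth}(2) gives $[\chi]$ for the desired conclusion $\chi$, and we apply $\rr_\chi$.

The substitution law for a compound formula is deducible from the atomic equality axioms, the substitution laws for its subformulas, and \eqref{eq:bq} for these subformulas.
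So both schemes are realized, by simultaneous induction on formulas.
\end{proof}

\section{Set existence relative to a silent oracle}\label{sec:sets}

\subsection{Bounded formulas}
For $e\in\om$, write $\|\varphi\|_e=\{s\in\W:e\Vdash_s\varphi\}$.
For a possibly undefined term $e\cdot d$, let $\|\varphi\|_{e\cdot d}$ be the union of the classes $\|\varphi\|_m$ over the set $\{m:e\cdot d=m\}$.

\begin{prop}\label{prop:bounded}
If $\varphi$ is bounded, then $\|\varphi\|_e$ is small, for all $e$ and all names as parameters.
If $T$ contains $\Sep$, this holds for every formula.
\end{prop}

\begin{proof}
In the presence of $\Sep$, the class $\|\varphi\|_e$ is an upward closed set.
For the first assertion we express $\|\varphi\|_e$ by the operations of Lemma \ref{lem:small}.

For bounded $\varphi$, the statement $[\varphi]$ is bounded in the parameters $x^\circ$, so $I=\{i:e=\rep(i)\land[\varphi]\}$ is a set.
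Hence the class
\[{\rm Rep}_e(\varphi)=\bigcup_{i\in I}\{s:i\mbox{ is legal at }s\}\]
of worlds at which $e$ reports $\varphi$ is small.
By Definition \ref{def:real},
\begin{align*}
\|x\in y\|_e&={\rm Rep}_e(x\in y)\cup\bigcup_{(d,t,z)\in y,\ e=\inn(d,r)}\big(\{s:t\preceq s\}\cap\|x=z\|_r\big),\\
\|x=y\|_e&=\bigcap_{(d,t,z)\in x}\big(\|z\in y\|_{(e)_0\cdot d}/t\big)\ \cap\bigcap_{(d,t,z)\in y}\big(\|z\in x\|_{(e)_1\cdot d}/t\big).
\end{align*}
Substituting the first equation in the second expresses $\|x=y\|_e$ through report classes and classes $\|x'=y'\|_r$ and $\|y'=x'\|_r=\|x'=y'\|_{\bar{r}}$, with $x'\in x^+$.
By induction on $x$, the class $\|x=y\|_e$ is therefore small for all $y$ and $e$.
So is $\|x\in y\|_e$.

We continue by induction on the bounded formula.
The cases $\bot$, $\land$ and $\lor$ are clear, and the bounded quantifiers are treated like the two equations above.
For an implication, we have
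\[\|\varphi\to\psi\|_e=\bigcap_{d\in\om}\{s:\forall t\succeq s\;(t\in\|\varphi\|_d\Rightarrow t\in\|\psi\|_{e\cdot d})\}.\]
Fix $d$, and let $G$ generate $\|\varphi\|_d$.
For $u\in G$, the least world above both $s$ and $u$ is $s\cup u$.
So the $d$-th class in this intersection equals $\bigcap_{u\in G}(\|\psi\|_{e\cdot d}/u)$, which is small.
\end{proof}

\subsection{Soundness}

\begin{theorem}\label{thm:sound}
Every theorem of $T$ is realized.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:logic} it suffices to treat the axioms.
The witnessing names below may depend on the structure, but the programs do not.

\medskip\noindent
{\it Extensionality.}
If $e\Vdash_s\forall z(z\in x\leftrightarrow z\in y)$, then by \eqref{eq:mem} the pair
\[\pair{\lambda d.(e)_0\cdot\inn(d,\iota),\ \lambda d.(e)_1\cdot\inn(d,\iota)}\]
realizes $x=y$ at $s$.

\medskip\noindent
{\it Pairing and Union.}
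Use \eqref{eq:mem} with the names $\{(0,\emptyset,x),(0,\emptyset,y)\}$ and $\{(0,\emptyset,z):y\in x^+,\ z\in y^+\}$.

\medskip\noindent
{\it Infinity.}
Put $\underline{n}=\{(m,\emptyset,\underline{m}):m<n\}$ and $\underline{\om}=\{(n,\emptyset,\underline{n}):n\in\om\}$, so that $\underline{n}^\circ=n$ and $\underline{\om}^\circ=\om$.
Any number realizes $\Zero(\underline{0})$.
The three conjuncts of $\Succ(\underline{n},\underline{n+1})$ are realized by $\inn(n,\iota)$, by $\lambda m.\inn(m,\iota)$, and by the function sending $m<n$ to $\inn(0,\inn(m,\iota))$ and $n$ to $\inn(1,\iota)$.
Let $c_n$ be the resulting realizer, which is computable from $n$.
The first conjunct of $\Nat(\underline{\om})$ is realized by the function sending $0$ to $\inn(0,0)$ and $n+1$ to $\inn(1,\inn(n,c_n))$.
The other two are realized by $\inn(0,0)$ and $\lambda n.\inn(n+1,c_n)$.

\medskip\noindent
{\it Set Induction.}
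Let $e$ realize the premise at $s$, and compute $g$ from $e$ with $g\cdot d\simeq e\cdot g$ for all $d$.
Suppose that $e\cdot g\Vdash_s\varphi(y)$ for all $y\in x^+$.
Then $g\Vdash_s\forall y\in x\,\varphi(y)$, so $e\cdot g\Vdash_s\varphi(x)$.
By induction on names, $e\cdot g\Vdash_s\forall x\,\varphi(x)$.

\medskip\noindent
{\it Separation.}
Let $\varphi$ be bounded, or arbitrary if $T$ contains $\Sep$, and let $a$ be a name.
By Proposition \ref{prop:bounded} and Strong Collection, there is a set $P$ of triples $(x,e,G)$ such that $G$ generates $\|\varphi(x)\|_e$, and in which every $(x,e)\in a^+\times\om$ occurs.
Put
\[b=\{(\pair{d,e},t\cup u,x):(d,t,x)\in a,\ (x,e,G)\in P,\ u\in G\}.\]
For such a triple, $\pair{\inn(d,\iota),e}\Vdash_{t\cup u}x\in a\land\varphi(x)$.
This realizes $\forall x\in b\,(x\in a\land\varphi)$.
Conversely, let $(d,t,x)\in a$, $t\preceq s$ and $e\Vdash_s\varphi(x)$.
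Take $G$ with $(x,e,G)\in P$, and $u\in G$ with $u\preceq s$.
Then $t\cup u\preceq s$, so $\inn(\pair{d,e},\iota)\Vdash_sx\in b$.
This realizes $\forall x\in a\,(\varphi\to x\in b)$.
Note that $b\subseteq\om\times\W\times a^+$.

\medskip\noindent
{\it Strong Collection.}
Call a name $b$ an {\em $(e,s)$-image of $a$} if the following holds: for each $(d,t,x)\in a$ there is $y$, and for each $(d,t,y)\in b$ there is $x$, such that
\[(d,t,x)\in a,\qquad(d,t,y)\in b,\qquad e\cdot d\Vdash_{s\cup t}\varphi(x,y).\]
In that case $\lambda d.\inn(d,e\cdot d)$ realizes both conjuncts of ${\rm Im}_\varphi(a,b)$ at $s$.

Now let $e\Vdash_s\forall x\in a\,\exists y\,\varphi$.
For each $(d,t,x)\in a$ there is a triple $(d,t,y)$, with $y$ a name, such that $e\cdot d\Vdash_{s\cup t}\varphi(x,y)$.
Applying Strong Collection to this statement gives an $(e,s)$-image of $a$.

\medskip\noindent
{\it Subset Collection.}
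Given names $a$ and $b$, put
\[Q=\{(d,t,y):\exists x\,((d,t,x)\in a),\ y\in b^+\cup\{\emptyset\}\}.\]
For $p=(d,t,x)\in a$, let $\chi(p,q,(g,s,u))$ say that $q=(d,t,y)\in Q$ for some $y$ with $g\cdot d\Vdash_{s\cup t}\varphi(x,y,u)$.
Apply Subset Collection to $a$, $Q$ and $\chi$, with $(g,s,u)$ as the parameter, to get a set $C$.
Every subset of $Q$ is a name, so
\[c=\{(0,\emptyset,b'):b'\in C,\ b'\subseteq Q\}\]
is a name.

Let $u$ be a name and $e\Vdash_s\forall x\in a\,\exists y\in b\,\varphi(x,y,u)$.
Compute $g$ from $e$ so that $g\cdot d=r$ if $e\cdot d=\inn(d',r)$, and $g\cdot d=\rr_\varphi\cdot i$ if $e\cdot d=\rep(i)$.
We claim that for each $(d,t,x)\in a$ there is $y\in b^+\cup\{\emptyset\}$ with $g\cdot d\Vdash_{s\cup t}\varphi(x,y,u)$.
If $e\cdot d$ is a value, this is the definition.
If it is a report, we use Lemma \ref{lem:truth}(3).
In the truthful mode, take $y\in b^+$ with $\varphi(x^\circ,y^\circ,u^\circ)$, which exists because the reported statement is true.
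In the blind mode, take $y=\emptyset$.

By the claim, some $b'\in C$ satisfies ${\rm Im}_\chi(a,b')$.
Then $b'\subseteq Q$, and $b'$ is a $(g,s)$-image of $a$.
So we can compute from $e$ a realizer $r$ of ${\rm Im}_\varphi(a,b')$ at $s$, and $\inn(0,r)\Vdash_s\exists b'\in c\,{\rm Im}_\varphi(a,b')$.

\medskip\noindent
{\it Power Set.}
If $T$ contains $\Pow$, then $\W$ is a set, and we may form
\[p=\{(0,\emptyset,b):b\subseteq\om\times\W\times a^+\}.\]
Let $x$ be a name.
Separation, applied to $a$ and the formula ``$z\in x$'', gave a name $b\subseteq\om\times\W\times a^+$, together with a fixed realizer of the statement that $b$ is the intersection of $a$ and $x$.
This statement, Extensionality and $\forall y\in x\,(y\in a)$ logically imply $x=b$.
By Proposition \ref{prop:logic}, a fixed program turns a realizer of $\forall y\in x\,(y\in a)$ into a realizer $r$ of $x=b$.
Then $\inn(0,r)$ realizes $x\in p$.
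\end{proof}

\section{Admissible rules}\label{sec:rules}

\subsection{Visser's rules}
We can now run a proof against a silent oracle.
In this subsection, let $n\geq1$ and
\[A:\equiv\bigwedge_{i<n}\forall\vec{z}\,(E_i\to F_i),\]
where the $E_i$ and $F_i$ are arbitrary formulas.
Let $\vec{x}$ list the free variables of $A$, $D$ and $\exists y\in\om\,\varphi$.

\begin{theorem}\label{thm:visser}
If $T\vdash\forall\vec{x}\,\big(D\lor(A\to\exists y\in\om\,\varphi)\big)$, then $T$ proves
\begin{equation}\label{eq:concl}
\forall\vec{x}\,D\ \lor\ \exists y\in\om\,\forall\vec{x}\,(A\to\varphi)\ \lor\ \bigvee_{i<n}\forall\vec{x}\,(A\to\exists\vec{z}\,E_i).
\end{equation}
If moreover $T$ is $\Sigma^0_1$-sound, then $T$ proves one of these disjuncts, and in the second case $y$ can be taken to be a numeral.
\end{theorem}

\begin{proof}
By hypothesis, $T\vdash\Nat(v)\to D\lor(A\to\exists y\in v\,\varphi)$ for a new variable $v$.
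We have seen that a fixed program realizes $\Nat(\underline{\om})$.
By Theorem \ref{thm:sound}, there is a program ${\tt t}$ such that, for every structure, $T$ proves
\begin{equation}\label{eq:t}
{\tt t}\Vdash_\emptyset D\lor(A\to\exists y\in\underline{\om}\,\varphi)
\end{equation}
for all names as parameters.
Given sets $\vec{x}$, we always use the names $\check{x}$.
Let ${\tt a}$ be the tuple of the programs $\lambda d.\rr_{F_i}\cdot i$ for $i<n$.
This is the silent oracle for $A$: when the $i$-th conjunct is queried, it merely reports $i$.
We now reason in $T$, using three structures.

\medskip\noindent
{\it Step 1: the truthful mode with $\E=\emptyset$.}
No number is legal at the world $\emptyset$, so ${\tt t}$ evaluates to $\inn(0,r)$ or $\inn(1,r)$ for some $r$.
This value does not depend on $\vec{x}$.
In the first case, $r$ realizes $D$ for every choice of $\vec{x}$, so $\forall\vec{x}\,D$ holds by Lemma \ref{lem:truth}(2).
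Assume from now on that ${\tt t}$ evaluates to $\inn(1,r)$.
Then, by \eqref{eq:t}, $r\Vdash_\emptyset A\to\exists y\in\underline{\om}\,\varphi$ in every structure.

\medskip\noindent
{\it Step 2: the blind mode with $\E=\{0,\dots,n-1\}$.}
Here every $i<n$ is legal at every world, so ${\tt a}\Vdash_\emptyset A$ by Lemma \ref{lem:truth}(3), whether or not $A$ is true.
Taking all parameters to be empty, we find that $m:=r\cdot{\tt a}$ is defined.
Moreover, either $m=\inn(k,r')$ for some $k$ and $r'$, or $m=\rep(i)$ for some $i<n$.

\medskip\noindent
{\it Step 3: the truthful mode under the hypothesis $A$.}
Let $\vec{x}$ be any sets satisfying $A$, and put
\[\E=\{i<n:\exists\vec{z}\,E_i(\vec{x},\vec{z})\}.\]
Again ${\tt a}\Vdash_\emptyset A$.
Indeed, suppose that $d\Vdash_sE_i$ for some names $\vec{z}$.
Then $E_i^\circ$ holds by Lemma \ref{lem:truth}(2).
Hence $i\in\E$, and $F_i^\circ$ holds by $A$.
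So $\rr_{F_i}\cdot i\Vdash_sF_i$ by Lemma \ref{lem:truth}(3).

It follows that $m\Vdash_\emptyset\exists y\in\underline{\om}\,\varphi$ in this structure.
If $m=\inn(k,r')$, then $r'\Vdash_\emptyset\varphi(\underline{k})$, because $(k,\emptyset,\underline{k})$ is the only triple in $\underline{\om}$ starting with $k$.
So $\varphi(k)$ holds.
If $m=\rep(i)$, then $i$ is legal at $\emptyset$, which means that $\exists\vec{z}\,E_i$ holds.

\medskip
The number $m$ was obtained in Step 2, before $\vec{x}$ was chosen and $A$ was assumed.
So in the first case we have shown $\forall\vec{x}\,(A\to\varphi(k))$, and in the second case $\forall\vec{x}\,(A\to\exists\vec{z}\,E_i)$.
This proves \eqref{eq:concl}.

For the last assertion, consider the computation which evaluates ${\tt t}$ and, if the result is $\inn(1,r)$, goes on to evaluate $r\cdot{\tt a}$.
By Steps 1 and 2, $T$ proves that it halts.
If $T$ is $\Sigma^0_1$-sound, then it really halts, and $T$ proves what its result is.
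That result determines the disjunct and the numeral.
\end{proof}

\begin{remark}
The first assertion needs no soundness assumption.
Its proof is a primitive recursive transformation of derivations.
\end{remark}

The following consequence shows what is gained in the predicative case.
With $\Sep$ it is trivial, since we can take $p=\{0:E\}$.

\begin{cor}
Let $E$ be a sentence, and let ${\rm Inh}(p)$ be $\exists y\in\om\,(y\in p)$.
If $\CZF\vdash\forall p\,((E\to{\rm Inh}(p))\to{\rm Inh}(p))$, then $\CZF\vdash E$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:visser} with $D\equiv\bot$ and $A\equiv E\to{\rm Inh}(p)$.
The disjunct $\exists y\in\om\,\forall p\,(A\to y\in p)$ is refuted by taking $p=\{y+1\}$.
The disjunct $\forall p\,(A\to E)$ gives $E$ by taking $p=\om$.
\end{proof}

\subsection{Propositional rules}
For $n\geq1$, put $\alpha_n\equiv\bigwedge_{i<n}(p_i\to q_i)$.
Visser's rule ${\sf V}_n$ is
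\[(\alpha_n\to p_n\lor p_{n+1})\lor r\quad/\quad\bigvee_{i<n+2}(\alpha_n\to p_i)\lor r.\]
We need two known results.

\begin{fact}[Rozi\`ere \cite{Roz92}, Iemhoff \cite{Iem01}; see also \cite{Iem05}]\label{fact:basis}
A rule $\alpha/\beta$ is admissible in $\IPC$ if and only if $\beta$ can be derived from $\alpha$ and theorems of $\IPC$ by modus ponens and substitution instances of the rules ${\sf V}_n$.
\end{fact}

\begin{fact}[Passmann \cite{Pas20}]\label{fact:dejongh}
Assume that $\ZF$ is consistent.
If $\IPC\nvdash\beta$, then $\IZF\nvdash\sigma\beta$ for some substitution $\sigma$ of set-theoretic sentences for propositional variables.
\end{fact}

\begin{theorem}\label{thm:main}
Assume that $\ZF$ is consistent.
For a propositional rule $\alpha/\beta$ the following are equivalent:
\begin{enumerate}
\item $\alpha/\beta$ is admissible in $\IPC$;
\item $T\vdash\sigma\alpha$ implies $T\vdash\sigma\beta$ for every substitution $\sigma$ of formulas;
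\item $\alpha/\beta$ is admissible in $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2):
The disjunction $B\lor C$ is equivalent in $T$ to
\[\exists y\in\om\,\big((y=0\to B)\land(y\neq0\to C)\big).\]
So Theorem \ref{thm:visser}, with $\vec{z}$ empty, shows that the theorems of $T$ are closed under all instances of every ${\sf V}_n$.
They also include all instances of theorems of $\IPC$, and are closed under modus ponens.
Now apply $\sigma$ to each line of the derivation given by Fact \ref{fact:basis}.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1):
Let $\rho$ be a propositional substitution with $\IPC\vdash\rho\alpha$.
For every substitution $\sigma$ of sentences we have $T\vdash\sigma\rho\alpha$, hence $T\vdash\sigma\rho\beta$ by (3), and so $\IZF\vdash\sigma\rho\beta$.
By Fact \ref{fact:dejongh}, $\IPC\vdash\rho\beta$.
\end{proof}

Combining this with the results of Rybakov and Je\v{r}\'abek \cite{Ryb97,Jer07}, we get:

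\begin{cor}
If $\ZF$ is consistent, then admissibility of propositional rules in $T$ is decidable, and is coNEXP-complete.
\qed
\end{cor}

\subsection{Independence of premise}
Finally, we turn to the problem of Frittaion, Nemoto and Rathjen.

\begin{cor}\label{cor:ipr}
Let $\tau$ be $\om$ or $\om^\om$, and let $y$ not be free in $\psi$.
If $T\vdash\neg\psi\to\exists y\in\tau\;\varphi(y)$, then $T\vdash\exists y\in\tau\;(\neg\psi\to\varphi(y))$.
\end{cor}

\begin{proof}
For $\tau=\om$, apply Theorem \ref{thm:visser} with $D\equiv\bot$ and $A\equiv\psi\to\bot$.
The second disjunct of \eqref{eq:concl} gives the conclusion.
In the last disjunct we have $\neg\psi\to\psi$, so $\neg\psi$ is false and $y=0$ is a witness.

For $\tau=\om^\om$, let $\chi(f)$ be $f\in\om^\om\land\varphi(f)$, and put ${\tt a}=\lambda d.\rep(0)$.
By Theorem \ref{thm:sound}, there is a program ${\tt t}$ such that, in every structure,
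\[{\tt t}\Vdash_\emptyset\neg\psi\to\exists f\,\big(\chi(f)\land\forall n\in\underline{\om}\,\exists m\in\underline{\om}\;(n,m)\in f\big).\]
In the blind mode with $\E=\{0\}$, we have ${\tt a}\Vdash_\emptyset\neg\psi$.
So $g=({\tt t}\cdot{\tt a})_1$ is defined, and so is $g\cdot n$ for every $n$.
Define $h\in\om^\om$ by $h(n)=k$ if $g\cdot n$ has the form $\inn(k,r)$, and $h(n)=0$ otherwise.

Now assume $\neg\psi$, and use the truthful mode with $\E=\emptyset$.
By Lemma \ref{lem:truth}(2), $\psi$ has no realizer at any world, so again ${\tt a}\Vdash_\emptyset\neg\psi$.
Hence there is a name $f$ such that $\chi(f^\circ)$ holds and
\[g\cdot n\Vdash_\emptyset\exists m\in\underline{\om}\;(\underline{n},m)\in f\qquad\mbox{for all }n.\]
No number is legal at $\emptyset$, so each $g\cdot n$ is a value, and $(n,h(n))\in f^\circ$.
Thus $f^\circ=h$, and $\varphi(h)$ holds.
Since $h$ was defined without assuming $\neg\psi$, it is the required witness.
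\end{proof}

\section{Conclusion}

We have shown that $\CZF$ and $\IZF$ have the same admissible propositional rules as intuitionistic logic.
The proof rests on the simplest nontrivial oracle there is, used in a setting where its domain is not known, and need not even be a set.

Two limitations remain.
First, Step 2 of the proof of Theorem \ref{thm:visser} extracts only a number without assuming the hypothesis; the witnesses for set quantifiers are obtained under it.
Our argument therefore does not decide the following, which is the remaining part of \cite[Problems 1.4 and 1.5]{FNR23} for $\CZF$.

\begin{question}
Is $\CZF$ closed under the independence of premise rule for finite types above $\om^\om$, or for unbounded existential quantifiers?
\end{question}

Second, Subset Collection is used in Lemma \ref{lem:small}(3), and through it in the verification of Bounded Separation.

\begin{question}
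Are Visser's rules admissible in the variant of $\CZF$ that retains Strong Collection but has Exponentiation in place of Subset Collection?
\end{question}

\end{document}
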